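\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}
\title[Entanglement of intense beams of light]{Entanglement of intense
beams of light via joint photodetection in few settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joint photodetection in one mode basis cannot exclude that two beams are
separable. We show that two bases are enough, at arbitrarily high
intensity, with no local oscillator and no assumption of Gaussianity. For
beams of $d$ modes detected behind $K$ suitable interferometers, the
normalized noise of the difference photocurrents of any separable state is
at least $(1-1/K)(1-d^{-1/2})$, minus an explicit measurable term that
vanishes for intense light. An intense twin beam gives $1-\eta$, where
$\eta$ is the harmonic mean of the two quantum efficiencies, whatever their
imbalance and the pump fluctuations. For large $d$ the threshold is thus
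$\eta=1/K$. For this marker the threshold is optimal for near- and
far-field detection, and within a factor of two for any $K$. The criterion
extends to unresolved temporal modes. Finally, for two modes per beam, the
full count distributions in two bases exclude every separable state at any
nonzero gain and efficiencies.
\end{abstract}

\section{Introduction}\label{s:intro}
Parametric downconversion produces pairs of beams with millions of photons
per pulse. Their entanglement is usually verified by homodyne detection,
which needs a matched local oscillator for every mode. It is therefore
useful to know how much can be concluded from photocurrents alone, and
from how few measurement settings.
\par
Agliati {\em et al} \cite{agl} showed that the variance of the difference
photocurrent distinguishes a twin beam (TWB) from a split thermal beam,
whereas the correlation coefficient does not. Their test has three
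limitations. With quantum efficiencies $\eta_1\neq\eta_2$, the noise is
below the shot-noise level only for mean photon numbers
$N<2\eta_1\eta_2/(\eta_1-\eta_2)^2$. Pump fluctuations then degrade it
further. Most importantly, it excludes classical light but not separable
light: a TWB dephased in the number basis is a mixture of product states
and gives exactly the same counts.
\par
Later work has dealt with the last point in two ways. One may assume that
the state is Gaussian and infer entanglement from intensity moments
\cite{bar,gon,he26}. Alternatively, one may count photons in several mode
bases. Three polarization settings reveal the entanglement of a four-mode
TWB for $\eta>1/3$ \cite{sb}, and such a test has been performed with
macroscopic pulses \cite{isk}. With $d$ modes per beam, a complete set of
$d+1$ mutually unbiased bases gives the threshold $1/(d+1)$ \cite{ryu18},
and there are witnesses whose sign is unaffected by losses \cite{ryu19}.
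The entanglement itself survives arbitrary losses \cite{dur}.
\par
The tests known to us that use fewer settings fail for intense lossy
beams. The two-setting bound of planar spin squeezing grows as $N^{2/3}$
\cite{planar}, while the noise due to losses grows as $N$. The Fourier
criterion of \cite{wu} rests on selection rules for exact photon numbers.
The witness for $K\leq d$ unbiased bases \cite{spe}, mapped to intensities
as in \cite{ryu19}, detects the TWB only for $N<(K-1)/(d+1-K)$ (see Section
\ref{s:disc}). Sub-shot-noise correlations in both the near and the far
field have been regarded as evidence of entanglement \cite{bra,kum}, but we
shall see that product states can reach 3~dB of noise reduction in both
planes.
\par
In this paper we derive a lower bound on the noise of the difference
photocurrents that holds for all separable states and for any set of
interferometers. Intense multimode TWBs violate it with two settings if
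$\eta>1/2$, and with $K$ settings if $\eta>1/K$, provided $d$ is large
enough. The number of settings does not grow with $d$, and neither
imbalance nor pump noise limits the intensity. We also prove that, if the
full count distributions are used, two settings suffice for the four-mode
TWB at every gain and every nonzero efficiency. By the dephasing argument
above, two is the minimum. To our knowledge, these are the first
two-setting tests of this kind that tolerate a fixed loss at arbitrarily
high intensity.
\par
Section \ref{s:the} contains the separability bound and its proof. In
Section \ref{s:app} we apply it to the TWB, establish its optimality, and
analyze the full distributions. Section \ref{s:disc} deals with
imperfections and assumptions, and Section \ref{s:outro} closes the paper.

\section{Entangled versus separable correlations}\label{s:the}
Each beam consists of $d$ spatial modes, which we call pixels. Each pixel
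carries $\mu$ internal modes, for instance temporal ones, that the detector
does not resolve. Empty modes are allowed, so $\mu$ need only be an upper
bound. In setting $s=1,\dots,K$ the pixels of the first beam are mixed by a
$d\times d$ unitary matrix $U_s$, and those of the second beam by its
complex conjugate $\bar U_s$. The internal modes are left untouched. We
label the outputs by $a=(s,j)$, with $j$ the pixel, and denote the counts
on the two beams by $m_a$ and $m'_a$.
\par
The quantum efficiencies $\eta_1,\eta_2>0$ are uniform within each beam.
Such losses commute with the interferometers and preserve separability.
Hence the detectors may be treated as ideal when deriving bounds for
separable states.
\par
We set $x_a=\sqrt{m_a+\mu}$ and $x'_a=\sqrt{m'_a+\mu}$, choose a weight
$p\in[0,1]$, and define
\begin{eqnarray}
R=\frac{4}{Kd}\sum_a\left\langle\left(\sqrt p\,x_a-\sqrt{1-p}\,x'_a
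\right)^2\right\rangle ,\label{R}\\
\zeta=\frac{1}{Kd}\sum_a\left\langle\frac{p}{m_a+\mu}
+\frac{1-p}{m'_a+\mu}\right\rangle .\label{zeta}
\end{eqnarray}
For $p=1/2$, $R$ is the average of $2(m_a-m'_a)^2/(x_a+x'_a)^2$. This is
the squared difference photocurrent divided, pulse by pulse, by its shot
noise. The square root is the usual variance-stabilizing transformation
\cite{ans}, and pulse-by-pulse normalization has been used for Stokes
operators in \cite{zuk}. The quantity $\zeta$ comes from the same data, and
is small when most outputs are bright.
\par
The interferometers enter through one number. Let $T_{ss'}$ be the matrix
obtained by squaring each complex entry of $U_sU_{s'}^\dag$, and let
\begin{eqnarray}
\gamma=\frac{1}{K^2}\sum_{s,s'}\|T_{ss'}\| ,\label{gamma}
\end{eqnarray}
where $\|\cdot\|$ is the operator norm. For an integer $L\geq1$ we put
\begin{eqnarray}
\theta=\left\{\begin{array}{ll}
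\gamma & \mbox{if }\mu=L=1,\\
L\gamma+\mu/(\rme L) & \mbox{otherwise,}
\end{array}\right.
\qquad \Lambda=L\mu^{3/2}\sqrt K .\label{theta}
\end{eqnarray}
Our main result is the following. {\em Every separable state with a finite
mean photon number satisfies, for all $p$ and $L$,}
\begin{eqnarray}
R\geq 1-\theta-30\,\Lambda\sqrt\zeta .\label{main}
\end{eqnarray}
\par
As an example, let $d$ be odd and let
$F_{jk}=d^{-1/2}\rme^{2\pi\rmi jk/d}$. The settings $U_1=1$, $U_2=F$
describe near- and far-field detection. If $d$ is also prime, we may add
$U_s=F\,\mathrm{diag}(\rme^{2\pi\rmi(s-2)k^2/d})$ for $3\leq s\leq K\leq
d+1$ \cite{woo}. For distinct $s,s'\geq2$, Gauss summation shows that
$(U_sU_{s'}^\dag)_{jk}$ equals $d^{-1/2}\rme^{2\pi\rmi c(j-k)^2/d}$ up to a
global phase, with $c\neq0$ modulo $d$. Thus for all $s\neq s'$ the matrix
$\sqrt d\,T_{ss'}$ is unitary, and
\begin{eqnarray}
1-\gamma=\left(1-\frac1K\right)\left(1-\frac1{\sqrt d}\right).
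\label{four}
\end{eqnarray}

\subsection{Reduction to a single beam}
As in the method of local uncertainty relations \cite{ht}, it is enough to
prove for pure states of one beam that
\begin{eqnarray}
\fl V\geq1-\theta-30\Lambda\sqrt{\zeta_1},\qquad
V=\frac4{Kd}\sum_a\sigma^2(x_a),\qquad
\zeta_1=\frac1{Kd}\sum_a\langle x_a^{-2}\rangle ,\label{one}
\end{eqnarray}
where $\sigma^2$ denotes the variance. Indeed, a product state has
$R\geq pV+(1-p)V'$, with $V'$ referring to the second beam. Since $R$ and
$\zeta$ are linear in the state and the square root is concave,
(\ref{main}) follows for every mixture of product states.
\par
We may also assume that the total photon number is bounded. It commutes
with all the counts, so $V$ and $\zeta_1$ converge when a cutoff on it is
removed.
\par
The Husimi function of such a state is
$Q(\alpha)=\pi^{-d\mu}|f(\alpha)|^2\rme^{-|\alpha|^2}$, with $f$ a
holomorphic polynomial on $\mathbb C^{d\mu}$. We write
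$\langle\cdot\rangle_Q$ for averages over $Q$. The field at output $a$ is
$\beta_a=P_a\alpha\in\mathbb C^\mu$. For $a=(s,j)$ and $b=(s',k)$ the
matrices $P_a$ obey
\begin{eqnarray}
P_aP_b^\dag=(U_sU_{s'}^\dag)_{jk}\,1_\mu,\qquad
\sum_aP_a^\dag P_a=K .\label{P}
\end{eqnarray}
We define
\begin{eqnarray}
\fl r_a=\sqrt{1+|\beta_a|^2},\qquad u_a=\frac{\beta_a}{r_a},\qquad
z_a=2(r_a-\langle x_a\rangle),\qquad w^2=\sum_ar_a^{-2}.
\end{eqnarray}
\par
Integrating $Q$ over the other pixels and over the direction of $\beta_a$
shows how $\tau=|\beta_a|^2$ is distributed. One first draws the count
$m_a$, and then draws $\tau$ from the gamma density proportional to
$\tau^{m_a+\mu-1}\rme^{-\tau}$. Denoting by $\mathrm E$ the average at fixed
$m_a$, we have
\begin{eqnarray}
\fl \mathrm E\,r_a^2-(\mathrm E\,r_a)^2\leq\frac14,\qquad
0\leq\mathrm E\,r_a-x_a\leq\frac1{2x_a},\qquad
\mathrm E\,r_a^{-2}\leq x_a^{-2}.\label{gam}
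\end{eqnarray}
The first relation follows from the Poincar\'e inequality for the gamma
law, which is proved by expanding in Laguerre polynomials and bounds the
variance of $g(\tau)$ by $\mathrm E[\tau g'(\tau)^2]$. The second follows
from the first and from $\mathrm E\,r_a^2=x_a^2+1$. For the third, put
$g=1/(1+\tau)$ in the integration by parts
$\mathrm E[(\tau-x_a^2)g]=\mathrm E[\tau g']$, which gives
$x_a^2\,\mathrm E\,r_a^{-2}=1-\mathrm E\,r_a^{-4}$.
Equation (\ref{gam}) and the triangle inequality imply
\begin{eqnarray}
v\equiv\frac{\langle|z|^2\rangle_Q}{Kd}\leq1+
\left(\sqrt V+\sqrt{\zeta_1}\right)^2,\qquad
\langle w^2\rangle_Q\leq Kd\,\zeta_1 .\label{v}
\end{eqnarray}
It remains to bound $v$ from below.

\subsection{An uncertainty relation in phase space}
Robertson's inequality \cite{rob} involves mean values of commutators.
These may cancel between the branches of a superposition, so we use a
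version whose coefficients depend on the point $\alpha$.
\par
Let $\partial_l=\partial/\partial\alpha_l$, and let $q$ be the vector with
components $q_l=\bar\partial_l\ln Q$. For a vector field $X$ we write
$\mathrm{div}X=\sum_l\partial_lX_l$. For a matrix field $M$, the row vector
$\mathrm{div}M$ collects the divergences of the columns. Outside the zeros
of $f$ we have $\partial_l\bar\partial_kQ=(\bar q_lq_k-\delta_{lk})Q$.
Integration by parts then gives
\begin{eqnarray}
\fl \langle q^\dag X\rangle_Q=-\langle\mathrm{div}X\rangle_Q,\qquad
\langle q^\dag Mq\rangle_Q=\langle\Tr M-(\mathrm{div}M)\,q\rangle_Q .
\label{parts}
\end{eqnarray}
There are no boundary terms, because $Q$ is a Schwartz function and the
fields used below are smooth with polynomial growth. For $M=1$ one
recovers Carlen's identity $\langle|q|^2\rangle_Q=d\mu$ \cite{car}.
\par
Let $G$ be the $d\mu\times Kd$ matrix $G_{la}=\bar\partial_lz_a$. Its
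columns are the vectors $P_a^\dag u_a$. By (\ref{P}) and $|u_a|<1$, the
matrix $\Gamma=G^\dag G$ satisfies
\begin{eqnarray}
\fl \Gamma_{ab}=(U_sU_{s'}^\dag)_{jk}\,u_a^\dag u_b,\qquad
0\leq\Gamma\leq K,\qquad \Tr\Gamma=Kd-w^2,\label{Gam}
\end{eqnarray}
and its rank is at most $d\mu$. We introduce
\begin{eqnarray}
H=1+(1-\bar\Gamma/K)^L-(1-\Gamma/K)^L ,\label{H}
\end{eqnarray}
where the bar denotes conjugation of the entries. This matrix is Hermitian,
and $0\leq H\leq2$. Its real part is the identity, so that $z^THz=|z|^2$.
\par
Now expand $\langle(z+G^\dag q)^\dag H(z+G^\dag q)\rangle_Q\geq0$, and apply
(\ref{parts}) with $X=GHz$ and $M=GHG^\dag$. Since
$\mathrm{div}(GHz)=\mathrm{div}(GH)\,z+\Tr H\Gamma$ and
$\Tr M=\Tr H\Gamma$, we obtain
\begin{eqnarray}
\fl \langle|z|^2\rangle_Q\geq\langle\Tr H\Gamma\rangle_Q
-2\left\langle|\mathrm{div}(GH)|\,|z|\right\rangle_Q
-\left\langle|\mathrm{div}(GHG^\dag)|\,|q|\right\rangle_Q .\label{ur}
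\end{eqnarray}
\par
{\em The trace.} Bernoulli's inequality gives
$(1-\bar\Gamma/K)^L\geq1-L\bar\Gamma/K$, and therefore
\begin{eqnarray}
\Tr H\Gamma\geq2\Tr\Gamma-\frac LK\sum_{ab}\Gamma_{ab}^2
-\Tr\left[\Gamma(1-\Gamma/K)^L\right].\label{tr}
\end{eqnarray}
By (\ref{Gam}),
$\Gamma_{ab}^2=(T_{ss'})_{jk}(u_a\otimes u_a)^\dag(u_b\otimes u_b)$. The sum
over $j,k$ is a matrix element of $T_{ss'}\otimes1$ between two vectors of
length at most $\sqrt d$. Hence $\sum_{ab}\Gamma_{ab}^2\leq K^2d\gamma$,
whatever the phases of the fields.
\par
Each nonzero eigenvalue $\lambda$ of $\Gamma$ contributes at most
$\lambda\rme^{-L\lambda/K}\leq K/(\rme L)$ to the last trace in (\ref{tr}),
and there are at most $d\mu$ of them. If $\mu=L=1$ we use instead
$\lambda(1-\lambda/K)\leq K-\lambda$ for the $d$ eigenvalues of $GG^\dag$,
which bounds that trace by $w^2$. In both cases
\begin{eqnarray}
\Tr H\Gamma\geq Kd\,(2-\theta)-3w^2 .\label{tr2}
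\end{eqnarray}
\par
{\em The divergences.} Let $Z$ be any of $G,\bar G,G^T,G^\dag$, and let $A$
and $B$ be matrices of compatible sizes. We claim that
\begin{eqnarray}
\Bigg(\sum_k\Big|\sum_l\left[A(\partial_lZ)B\right]_{lk}\Big|^2
\Bigg)^{1/2}\leq\mu\sqrt K\,w\,\|A\|\,\|B\| .\label{claim}
\end{eqnarray}
It suffices to take $B=1$. The derivative $\partial_l$ of the $a$-th column
of $G$, respectively $\bar G$, is the $l$-th column of
\begin{eqnarray}
\fl Y_a=\frac1{r_a}P_a^\dag\left(1-\frac{u_au_a^\dag}2\right)P_a,
\qquad\mbox{respectively}\qquad
Y_a=-\frac1{2r_a}P_a^T\,\bar u_au_a^\dag\,P_a .
\end{eqnarray}
Either matrix has rank at most $\mu$ and norm at most $1/r_a$. For $Z=G$ or
$\bar G$, the components of the vector in (\ref{claim}) are $\Tr AY_a$, of
modulus at most $\mu\|A\|/r_a$. For $Z=G^T$ or $G^\dag$, the vector is
$\sum_aY_aA_a$, where $A_a$ is the $a$-th column of $A$. By (\ref{P}),
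$|\sum_aP_a^\dag y_a|^2\leq K\sum_a|y_a|^2$ for any vectors $y_a$, and
likewise for $P_a^T$. The length is then at most $\sqrt K\,w\|A\|$, and
(\ref{claim}) is proved.
\par
The matrices $G/\sqrt K$, $1-\Gamma/K$ and $1-\bar\Gamma/K$ have norm at
most one, and $\|H\|\leq2$. By the product rule, a derivative of $H$
consists of $4L$ terms, each with one differentiated factor $Z/\sqrt K$.
Applying (\ref{claim}) term by term we find
\begin{eqnarray}
|\mathrm{div}(GH)|\leq(2+4L)\mu\sqrt K\,w\leq6L\mu\sqrt K\,w ,\nonumber\\
|\mathrm{div}(GHG^\dag)|\leq(4+4L)\mu K\,w\leq8L\mu K\,w .\label{div}
\end{eqnarray}
\par
We insert (\ref{tr2}) and (\ref{div}) in (\ref{ur}). The Cauchy--Schwarz
inequality, Carlen's identity and (\ref{v}) give
\begin{eqnarray}
v\geq2-\theta-3\zeta_1-(12\sqrt v+8)\,\Lambda\sqrt{\zeta_1}.
\end{eqnarray}
Inequality (\ref{one}) is trivial unless $V<1$ and $\sqrt{\zeta_1}<1/30$. In
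that case (\ref{v}) gives $v\leq1+V+2\sqrt{\zeta_1}+\zeta_1<2.07$, so that
$12\sqrt v+8<26$. It follows that
\begin{eqnarray}
V\geq1-\theta-2\sqrt{\zeta_1}-4\zeta_1-26\Lambda\sqrt{\zeta_1}
\geq1-\theta-30\Lambda\sqrt{\zeta_1}.
\end{eqnarray}
This proves (\ref{one}), and hence (\ref{main}).

\section{Applications}\label{s:app}
\subsection{Twin Beam}\label{ss:twb}
We consider a source that amplifies the $d$ pixels equally. In a given
pulse it emits a state proportional to
\begin{eqnarray}
\exp\Bigg(\sum_{\nu=1}^\mu\xi_\nu\sum_{j}
\hat a^\dag_{j\nu}\hat b^\dag_{j\nu}\Bigg)|0\rangle ,\qquad|\xi_\nu|<1 ,
\label{twb}
\end{eqnarray}
where $\hat a_{j\nu}$ and $\hat b_{j\nu}$ are the modes of the two beams.
The parameters $\xi_\nu$ may fluctuate from pulse to pulse with any
distribution of finite mean energy. We choose
\begin{eqnarray}
p=\frac{\eta_2}{\eta_1+\eta_2},\qquad
\eta=\frac{2\eta_1\eta_2}{\eta_1+\eta_2},\label{p}
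\end{eqnarray}
and show that
\begin{eqnarray}
\sqrt R\leq\sqrt{1-\eta}+4\mu\sqrt\zeta,\qquad
R\to1-\eta\quad\mbox{as }\zeta\to0 .\label{Rtwb}
\end{eqnarray}
\par
The state (\ref{twb}) is invariant under $U\otimes\bar U$. In every setting,
therefore, twin outputs contain the same number $n$ of photons before the
losses. At fixed $n$, the counts $m$ and $m'$ are independent binomial
variables. With $M=\eta_1n+\mu$ and $x=\sqrt{m+\mu}$ we have the identity
\begin{eqnarray}
\fl x=\sqrt M+\ell-b,\qquad\ell=\frac{x^2-M}{2\sqrt M},\qquad
0\leq b=\frac{(x-\sqrt M)^2}{2\sqrt M}\leq\frac{(x^2-M)^2}{2M^{3/2}} .
\label{lin}
\end{eqnarray}
The variable $\ell$ has zero mean and variance $(1-\eta_1)(1-\mu/M)/4$. The
fourth central moment of $m$ is at most $3\sigma^4(m)+\sigma^2(m)\leq3M^2$,
so $\langle b^2\rangle\leq3/(4M)$. Moreover,
$0\leq\sqrt M-\sqrt{\eta_1n}\leq\mu/\sqrt M$. Hence
\begin{eqnarray}
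x=\sqrt{\eta_1n}+\ell+\epsilon,\qquad
\langle\epsilon^2\rangle\leq\frac{2\mu^2}M\leq2\mu^2\langle x^{-2}\rangle ,
\end{eqnarray}
where the last step is Jensen's inequality. The same holds for $x'$, with
$\eta_2$ in place of $\eta_1$.
\par
Because $p\eta_1=(1-p)\eta_2$, the terms in $\sqrt n$ cancel in (\ref{R}).
The terms $\ell,\ell'$ alone would give a value of $R$ between
$1-\eta-\mu\zeta$ and $1-\eta$. The terms $\epsilon,\epsilon'$ alone would
give at most $16\mu^2\zeta$. The triangle inequality now yields
(\ref{Rtwb}).
\par
For $\mu\sqrt\zeta\leq1/16$, Eq.~(\ref{Rtwb}) gives
$R\leq1-\eta+9\mu\sqrt\zeta$. We conclude that {\em the TWB violates the
separability bound (\ref{main}) whenever}
\begin{eqnarray}
\eta>\theta+40\,\Lambda\sqrt\zeta .\label{viol}
\end{eqnarray}
To estimate $\zeta$, let $N=\max_\nu|\xi_\nu|^2/(1-|\xi_\nu|^2)$ be the mean
photon number of the brightest internal mode, and let
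$\eta_0=\min(\eta_1,\eta_2)$. The counts due to that mode are thermal, and
summing the series gives
\begin{eqnarray}
\zeta\leq\left\langle\frac{\ln(1+\eta_0N)}{\eta_0N}\right\rangle_{\rm pump}.
\label{zN}
\end{eqnarray}
For intense beams the condition (\ref{viol}) thus reduces to $\eta>\theta$.
\par
For $\mu=1$ and the settings of (\ref{four}), the threshold is
\begin{eqnarray}
\eta>\frac1K+\left(1-\frac1K\right)\frac1{\sqrt d}.\label{thr}
\end{eqnarray}
For general $\mu$, the choice $L=\lceil\sqrt{\mu/(\rme\gamma)}\,\rceil$ gives
$\theta\leq\gamma+2\sqrt{\mu\gamma/\rme}$. Any number of unresolved modes and
any nonzero efficiency can therefore be handled with $K$ of order
$\mu/\eta^2$, once the prime $d$ exceeds $K^2$.

\subsection{Separable Light}\label{ss:sep}
We now show that (\ref{main}) cannot be substantially improved. Take
$\mu=1$ and $p=1/2$. {\em For near- and far-field detection with $d$ odd,
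there are product states with $\zeta$ arbitrarily small and $R$ arbitrarily
close to $(1-1/d)/2$. For any $K$ interferometers and any $\delta>0$, there
are product states with $\zeta<\delta$ and $R<\sqrt{1-1/K}+\delta$.}
\par
Choose $\alpha$ with all $\beta_a\neq0$. In this subsection we build $G$ and
$\Gamma$ from the exact phases $u_a=\beta_a/|\beta_a|$, so that $GG^\dag=K$.
Prepare each beam in the same squeezed vacuum, displaced by $t\alpha$. As
$t\to\infty$ we have $\zeta\to0$ by Chebyshev's inequality.
\par
Apply (\ref{lin}) with $M=\langle m_a\rangle+1$. The fourth central moment
of $m_a$ is $O(t^4)$, so $\langle b^2\rangle=O(t^{-2})$. It follows that
$4\sigma^2(x_a)$ tends to the variance of the quadrature
$\hat X_a=(G^\dag\hat a)_a+\mbox{h.c.}$, and $R$ tends to the mean of these
variances. Now
\begin{eqnarray}
\sum_a\hat X_a^2=K\sum_l(2\hat a_l^\dag\hat a_l+1)
+\sum_{lk}\left[(GG^T)_{lk}\,\hat a_l^\dag\hat a_k^\dag+\mbox{h.c.}\right].
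\end{eqnarray}
By the Takagi factorization, a change of modes makes $GG^T/K$ diagonal,
with its singular values $y_l\in[0,1]$ as entries. Optimizing the squeezing
of each mode brings $R$ arbitrarily close to
\begin{eqnarray}
\frac1d\sum_l\sqrt{1-y_l^2}.\label{sq}
\end{eqnarray}
\par
For the settings $1$ and $F$, take $\alpha_j=\delta_{j0}+d^{-1/2}$. Then
$F\alpha=\alpha$, all $u_a$ equal one, and $GG^T=1+F^{-2}$, where $F^{-2}$ is
the reflection $j\to-j$. Thus $y_l=0$ on the $(d-1)/2$ odd modes and $y_l=1$
on the even ones, and (\ref{sq}) equals $(1-1/d)/2$. If the even modes are
equally squeezed, the state is invariant under $F$, so the noise is the
same in the two planes.
\par
For general settings we use $K^2\sum_ly_l^2=\sum_{ab}\Gamma_{ab}^2$, and
average over a standard complex Gaussian $\alpha$. The correlation of
$\beta_a$ and $\beta_b$ is $W=(U_sU_{s'}^\dag)_{jk}$. If $0<|W|<1$ then, at
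fixed moduli, the phase $\phi$ of $\Gamma_{ab}=W\bar u_au_b$ has density
proportional to $\rme^{\kappa\cos\phi}$ with $\kappa\geq0$. The mean of
$\rme^{2\rmi\phi}$ is the ratio of modified Bessel functions
$I_2(\kappa)/I_0(\kappa)\geq0$. If $|W|=1$, and in particular if $a=b$, then
$\Gamma_{ab}=1$. So the average of $\sum_{ab}\Gamma_{ab}^2$ is at least
$Kd$, and some admissible $\alpha$ has $d^{-1}\sum_ly_l^2\geq1/K$. By
concavity, (\ref{sq}) is then at most $\sqrt{1-1/K}$, as claimed.
\par
For intense light in the near and far field, the best separability bound
on $R$ therefore lies between $(1-d^{-1/2})/2$ and $(1-d^{-1})/2$. With $K$
arbitrary interferometers, no bound on $R$ detects the TWB in the limit of
high intensity if $\eta<1/(2K)$. For large $d$, the threshold (\ref{thr}) is
within a factor of two of this limit.

\subsection{Full distribution of the counts}\label{ss:full}
The thresholds above belong to the marker $R$, and disappear when the whole
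distribution is used. Take $d=2$, $\mu=1$, $U_1=1$, and let $U_2$ be a real
balanced beam splitter. In terms of polarization, these are the
horizontal--vertical and diagonal analyzers. {\em For all
$\eta_1,\eta_2>0$ and any distribution of the gain not concentrated at
zero, no separable state reproduces the count distributions of the TWB in
these two settings.} The proof follows the idea of Hardy's uncertainty
principle \cite{har}: conjugate variables cannot both have Gaussian tails
narrower than those of the vacuum.
\par
{\em The sector with $n$ photons per beam.} For fixed gain $\xi$, which we
may take positive, the Husimi function of the lossy TWB is proportional to
\begin{eqnarray}
\fl \exp\left[(A_1-1)|\alpha|^2+(A_2-1)|\beta|^2
+2C\,\mathrm{Re}\,\alpha^T\beta\right],\qquad
\alpha,\beta\in\mathbb C^2,\nonumber\\
\fl A_1=\frac{\xi^2\eta_1(1-\eta_2)}{1-g_\xi^2},\qquad
A_2=\frac{\xi^2\eta_2(1-\eta_1)}{1-g_\xi^2},\qquad
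C=\frac{\xi\sqrt{\eta_1\eta_2}}{1-g_\xi^2}.
\end{eqnarray}
Here $g_\xi=\xi g$ and $g=\sqrt{(1-\eta_1)(1-\eta_2)}<1$, so that
$\sqrt{A_1A_2}/C=g_\xi$.
\par
Let $\varrho_n$ be the state conditioned on $n$ detected photons in each
beam. For a unit vector $\alpha$, let $|\alpha^n\rangle$ be the state with
$n$ photons in the mode $\alpha$. Multiply the Husimi function by
$\rme^{|\alpha|^2+|\beta|^2}$ and keep the terms of degree $n$ in each of
$\alpha,\bar\alpha,\beta,\bar\beta$. This gives
\begin{eqnarray}
\langle\alpha^n\beta^n|\varrho_n|\alpha^n\beta^n\rangle\propto
\sum_{k=0}^n{n\choose k}^2t^{2k}g_\xi^{2(n-k)},\qquad t=|\alpha^T\beta| .
\end{eqnarray}
The sum is at most $(t+g_\xi)^{2n}$. At $t=1$ it is at least
$(1+g_\xi)^{2n}/(n+1)$, while the left side is at most one. Since
$(t+g_\xi)/(1+g_\xi)$ is nondecreasing in $g_\xi$,
\begin{eqnarray}
\langle\alpha^n\beta^n|\varrho_n|\alpha^n\beta^n\rangle\leq
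(n+1)\left(\frac{t+g}{1+g}\right)^{2n}.\label{Qn}
\end{eqnarray}
This bound does not contain $\xi$, so it also holds for a fluctuating gain.
\par
Define $\vartheta_s(\alpha)\in[0,\pi/2]$ by
$\cos\vartheta_s=|(U_s\alpha)_1|$. Then $S_s=\cos2\vartheta_s$, with
$s=1,2$, are two Cartesian coordinates on the Poincar\'e sphere. As $U_s$ is
real, we have $t\leq\cos\Delta_s$, where
$\Delta_s=\vartheta_s(\alpha)-\vartheta_s(\beta)$.
\par
{\em A separable model.} Suppose that, for infinitely many $n$, a separable
state $\tilde\varrho_n$ of this sector gives the same counts as $\varrho_n$
in both settings. By Carath\'eodory's theorem it is a mixture of at most
$(n+1)^4$ product states $\psi_i\otimes\varphi_i$, with weights $c_i$. Put
\begin{eqnarray}
\Phi_i(\alpha,\beta)=c_i\,|\langle\psi_i|\alpha^n\rangle|^2\,
|\langle\varphi_i|\beta^n\rangle|^2 .
\end{eqnarray}
A positive matrix of size $(n+1)^2$ is bounded above by $(n+1)^2$ times its
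diagonal part. In the count basis of setting $s$, the diagonal parts of
$\tilde\varrho_n$ and $\varrho_n$ coincide. They are obtained by averaging
over phase shifts at the outputs, which do not change $\Delta_s$. Hence
(\ref{Qn}) gives
\begin{eqnarray}
\Phi_i(\alpha,\beta)\leq(n+1)^3
\left(\frac{\cos\Delta_s+g}{1+g}\right)^{2n},\qquad s=1,2 .\label{env}
\end{eqnarray}
\par
Draw $(i,\alpha,\beta)$ with density $(n+1)^2\Phi_i$ with respect to the
uniform probability measure on pairs of unit vectors. The event
$\Phi_i<(n+1)^{-7}$ has probability at most $1/(n+1)$. The law of
$S_s(\alpha)$ is fixed by the counts of the first beam in setting $s$. It is
uniform on $[-1,1]$, because the marginal of $\varrho_n$ is maximally mixed
by the $U\otimes\bar U$ symmetry.
\par
Fix $0<\delta<1$ such that $2\delta/(1-\delta^2)<1-g^2$. The events
$|S_1|\leq\delta$ and $|S_2|>1-\delta/2$ have probabilities $\delta$ and
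$\delta/2$. For large $n$ we can therefore select $i$, $\alpha_n$ and
$\beta_n$ with
\begin{eqnarray}
\fl \Phi_i(\alpha_n,\beta_n)\geq(n+1)^{-7},\qquad
|S_1(\alpha_n)|\leq\delta,\qquad|S_2(\alpha_n)|\leq1-\delta/2 .\label{good}
\end{eqnarray}
By (\ref{env}), at these points $\Delta_s=O(\sqrt{\ln n/n})$.
\par
Along a subsequence, $\alpha_n$ and $\beta_n$ converge. Their limits have
the same $S_1$ and $S_2$, so up to a phase they are equal or complex
conjugate. Conjugating $\varphi_i$ and $\beta_n$ preserves (\ref{env}) and
(\ref{good}). We may thus assume a common limit $\alpha_*$.
\par
{\em The local limit.} For a unit vector $\alpha$ let
$\alpha^\perp=(-\bar\alpha_2,\bar\alpha_1)$ and
$\alpha[\omega]=(\alpha+\omega\alpha^\perp)/\sqrt{1+|\omega|^2}$. The complex
number $\omega$ is a stereographic coordinate on the sphere, and
$2\vartheta_s$ is the polar angle about the $s$-th axis. The point
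$\alpha_*$ lies on neither axis, so
\begin{eqnarray}
\vartheta_s(\alpha_*[\omega])=\vartheta_s(\alpha_*)
+\mathrm{Re}(\bar e_s\omega)+O(|\omega|^2),\qquad|e_s|=1 .
\end{eqnarray}
By the spherical law of cosines, the angle $\chi$ between $e_1$ and $e_2$
obeys
\begin{eqnarray}
\cos^2\chi=\frac{S_1^2S_2^2}{(1-S_1^2)(1-S_2^2)}
\leq\frac{2\delta}{1-\delta^2}<1-g^2 .\label{chi}
\end{eqnarray}
With $\rho=n^{-1/4}$, consider
\begin{eqnarray}
h_n(\omega)=\frac1{\sqrt n}\ln\left\{(1+\rho^2|\omega|^2)^{2n}\,
\Phi_i\left(\alpha_n[\rho\omega],\beta_n[-\rho\omega]\right)\right\}.
\end{eqnarray}
The expression in braces is the squared modulus of a polynomial in
$\omega$, so $h_n$ is subharmonic. By (\ref{good}), $h_n(0)\to0$. At the
displaced points, $\Delta_s=2\rho\,\mathrm{Re}(\bar e_s\omega)+o(\rho)$.
Equation (\ref{env}) then gives, uniformly on compact sets,
\begin{eqnarray}
\fl h_n(\omega)\leq2|\omega|^2-\frac{4\,[\mathrm{Re}(\bar e_s\omega)]^2}{1+g}
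+o(1)=2|\omega|^2\,\frac{g-\cos2\phi_s}{1+g}+o(1),\label{hb}
\end{eqnarray}
where $\phi_s$ is the angle between $\omega$ and $e_s$.
\par
We now use two standard facts. First, a sequence of subharmonic functions
on the plane that is locally bounded above either tends to $-\infty$
locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a
subharmonic function $h$, with $h\geq\limsup h_n$ at every point along that
subsequence (\cite{hor}, Theorem 4.1.9). Here the second alternative holds.
The limit has $h(0)\geq0$, and it obeys (\ref{hb}) for $s=1,2$ without the
error term.
\par
Second, a subharmonic function that is bounded above by a multiple of
$|\omega|^2$ in a sector of opening less than $\pi/2$, and is nonpositive on
its sides, is nonpositive inside. This is the Phragm\'en--Lindel\"of
principle (\cite{ran}, Section 2.3).
\par
By (\ref{hb}), $h\leq0$ in the four sectors of opening $\arccos g$ centred
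on $\pm e_1$ and $\pm e_2$. The gaps between them have opening at most
$\pi/2+\arcsin|\cos\chi|-\arccos g$, which is less than $\pi/2$ by
(\ref{chi}). Hence $h\leq0$ everywhere. Since $h(0)\geq0$, the maximum
principle gives $h\equiv0$. This contradicts
$h(e_1)\leq2(g-1)/(1+g)<0$.
\par
For all large $n$, then, no separable state reproduces the counts of
$\varrho_n$. Conditioning on the photon numbers of the two beams is a local
operation, and it succeeds with nonzero probability, so the statement is
proved. The separable count distributions in one sector form a compact
convex set. The entanglement is therefore witnessed by a linear inequality
in finitely many count probabilities.

\section{Discussion}\label{s:disc}
\subsection{Unequal efficiencies and source noise}
The marker $\sigma^2(m-m')$ of \cite{agl} contains the term
$(\eta_1-\eta_2)^2\sigma^2(n)$, which carries the thermal and pump
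fluctuations and dominates at high intensity. In (\ref{R}) the pair number
cancels in each pulse. The weight (\ref{p}) needs no absolute calibration,
since for the TWB it equals
$\langle m'\rangle/(\langle m\rangle+\langle m'\rangle)$. An error in $p$ can
hide the entanglement but cannot simulate it, because (\ref{main}) holds for
every $p$.
\par
By (\ref{lin}) and the moment bound that follows it,
$\langle(x-\sqrt{\eta_1n})^4\rangle\leq8(3+\mu^2)$ for every $n$. The
single-pulse terms of $R$ thus have bounded variance, and those of $\zeta$
lie in $[0,1]$. For the weight (\ref{p}), the number of pulses needed for a
given standard error does not grow with the intensity.
\par
Single-photon resolution is not needed either. Suppose that each reading
has an error of mean square $\sigma_e^2$, independent of the counts, and
that negative readings are set to zero. An error $\delta m$ changes $x$ by
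at most $|\delta m|/x$, so $\sqrt R$ changes by at most
$\sigma_e\sqrt{8\zeta}$. By Jensen's inequality, $\zeta$ is at most
$1+\sigma_e$ times the value computed from the readings.

\subsection{Comparison and range of validity}
For $K$ unbiased bases and $\mu=1$, the witness of \cite{spe,ryu19} bounds
$\sum_a\langle m_am'_a\rangle$ by $1+(K-1)/d$ times the mean product of the
total counts. For a TWB of fixed gain, these two averages are
$\eta_1\eta_2Kd(2N^2+N)$ and $\eta_1\eta_2[d^2N^2+dN(N+1)]$. A violation
requires $N(d+1-K)<K-1$. With two settings this means $N<1/(d-1)$, whereas
(\ref{viol}) only becomes easier to satisfy as $N$ grows.
\par
As an illustration, take $\eta_1=\eta_2=0.67$ and $7\times10^6$ detected
photons per pixel, values close to those of \cite{agl}, but with $\mu=1$ and
a steady pump. For near- and far-field detection of $49$ pixels,
Eqs.~(\ref{main}), (\ref{Rtwb}) and (\ref{zN}) give a separability bound
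above $0.36$ and $R<0.34$. The constants in the remainder have not been
optimized, and we report no experiment.
\par
The validity of (\ref{main}) rests on the detection model, on a bound for
$\gamma$, and on a bound for $\mu$. Some bound on $\mu$ is unavoidable. If
$\mu\geq d$, the state $(\det[\hat a^\dag_{j\nu}]_{j,\nu\leq d})^k|0\rangle$
has exactly $k$ photons per pixel in every setting, and two independent
copies give $R=0$ at $p=1/2$.
\par
The violation also requires equal gain for all pixels and matched
interferometers. A mismatch adds noise to $R$ that grows with the
intensity. Finally, the result of Section \ref{ss:full} is one of principle:
it uses exact counts, and the proof does not estimate the photon number or
the number of pulses required.

\section{Conclusion}\label{s:outro}
Difference photocurrents recorded in a few mode bases distinguish intense
twin beams from all separable states, for unequal efficiencies and
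arbitrary pump fluctuations. With many pixels and one temporal mode, the
near and far field suffice above $50\%$ efficiency, and this threshold is
optimal for the marker considered. Further settings lower it to $1/K$ and
allow for unresolved temporal modes. With the full count distributions of
a four-mode twin beam, two settings suffice at every nonzero gain and
efficiency, while one setting never does.

\end{document}
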